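# A short proof of condensation in kinetic-energy states for the perfect Bose gas in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaeck, Pulé and Zagrebnov computed the limiting kinetic-energy distribution of a perfect Bose gas in a non-negative ergodic random potential. They showed that its atom at zero equals the generalized condensate in the random eigenstates. Their proof rests on an almost sure finite-volume Lifshitz estimate. We replace that estimate, and the compactness argument that accompanies it, by the elementary inequality
$$\operatorname{Tr}e^{-(s+t)h}\le \operatorname{Tr}\big(e^{-th^0}e^{-sh}\big)\le \operatorname{Tr}e^{-sh}.$$
The theorem then follows by a squeeze argument, under weaker hypotheses.

## 1. The theorem

Fix $d\ge1$, $\beta>0$ and a density $\bar\rho>0$. Let $(T_x)_{x\in\mathbb R^d}$ be an ergodic measure-preserving action on a probability space. Let $v=v^\omega(x)$ be a jointly measurable field with $v^\omega(x+y)=v^{T_x\omega}(y)$.

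On $\Lambda_l=(-l/2,l/2)^d$, let $h_l^0=-\frac12\Delta$ with Dirichlet conditions, and let $h_l=h_l^0+v$ be the form sum. Their normalized eigenfunctions and increasingly ordered eigenvalues are $(\psi_i^l,\varepsilon_i^l)$ and $(\phi_i^l,E_i^l)$ respectively. We assume
$$v\ge0,\qquad \mathbb E\,v(0)<\infty,\qquad E_1^l\to0\ \text{ a.s.}\tag{H}$$

**Occupation measures.** In the grand-canonical state of the perfect Bose gas, the mean occupation number of a unit vector $\psi$ is $(\psi,\gamma_l\psi)$, where
$$\gamma_l=\big(z_l^{-1}e^{\beta h_l}-1\big)^{-1}=\sum_{n\ge1}z_l^ne^{-n\beta h_l}.$$
The fugacity $z_l=e^{\beta\mu_l}\in(0,e^{\beta E_1^l})$ is fixed by $l^{-d}\operatorname{Tr}\gamma_l=\bar\rho$. The occupation measures of the random states and of the kinetic states are
$$m_l=l^{-d}\sum_i(\phi_i^l,\gamma_l\phi_i^l)\,\delta_{E_i^l},\qquad 
\tilde m_l=l^{-d}\sum_i(\psi_i^l,\gamma_l\psi_i^l)\,\delta_{\varepsilon_i^l}.$$

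**Limiting quantities.** The density of states $\nu$ is the a.s. non-random vague limit of $\nu_l=l^{-d}\sum_i\delta_{E_i^l}$. Step 2 below recalls why it exists and is non-zero. Put
$$\rho(\zeta)=\sum_{n\ge1}\zeta^n\int e^{-n\beta E}\,\nu(dE)\quad(0\le\zeta\le1),\qquad \rho_c=\rho(1)\in(0,\infty].$$
Let $z=e^{\beta\mu_\infty}\in(0,1]$ be the unique solution of $\rho(z)=\min(\bar\rho,\rho_c)$, and let
$$\rho_0=\bar\rho-\rho(z)=\max(\bar\rho-\rho_c,\,0).$$

Let $p_s(x)=(2\pi s)^{-d/2}e^{-|x|^2/2s}$, and let $w^s_{x,y}$ be the law of the Brownian bridge from $x$ to $y$ in time $s$. Define
$$W_s(\xi)=e^{-\int_0^sv(\xi(u))\,du},\qquad G_s(x)=p_s(x)\,\mathbb E\!\int w^s_{0,x}(d\xi)\,W_s(\xi),$$
$$g_s(k)=(2\pi)^{-d}\int e^{ik\cdot x}G_s(x)\,dx,\qquad g=\sum_{n\ge1}z^ng_{n\beta}.$$

**Theorem.** *Assume* (H).

**(a)** *Each $g_s$ is non-negative. Almost surely, as $l\to\infty$, we have the weak limits*
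$$\tilde m_l\to\tilde m=\rho_0\,\delta_0+F(\varepsilon)\,d\varepsilon,\qquad 
m_l\to m=\rho_0\,\delta_0+\frac{\nu(dE)}{z^{-1}e^{\beta E}-1},$$
*where, with $\sigma$ the surface measure on the unit sphere,*
$$F(\varepsilon)=(2\varepsilon)^{d/2-1}\int_{S^{d-1}}g(\sqrt{2\varepsilon}\,\theta)\,\sigma(d\theta).$$
*The two condensate densities are equal: $\tilde m(\{0\})=m(\{0\})=\rho_0$.*

**(b)** *In the sense of tempered distributions,*
$$g(k)=(2\pi)^{-d}\int_{\mathbb R^d}e^{ik\cdot x}\sum_{n\ge1}e^{n\beta\mu_\infty}G_{n\beta}(x)\,dx.\tag{1}$$
*Under the standing hypotheses of* [1], *this integral converges absolutely and* (1) *holds for every $k$.*

This contains the main theorem of Jaeck, Pulé and Zagrebnov [1, Theorem 4.1]. Their hypotheses are (H) together with $\mathbb P(v(0)=0)<1$, a higher moment bound and a mixing condition.

*Normalization.* In [1] the constant in (1) is misprinted as $(2\pi)^{-d/2}$. That constant would give $F$ the total mass $(2\pi)^{d/2}\min(\bar\rho,\rho_c)$, contradicting [1, Corollary 4.2].

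## 2. Previous work and what is new

Lenoble, Pastur and Zagrebnov [3] proved generalized condensation in the random eigenstates. The limit of $\tilde m_l$ is due to [1]. We know of no other proof of it; the sequel [2] quotes the equality of the condensates from [1].

The Laplace transform of $\tilde m_l$ is a series indexed by $n$. The difficulty is that $z_l$ may exceed $1$ and that, above $\rho_c$, the series does not converge uniformly in $l$. The proof in [1] cuts the series by the random condition $\mu_l\le1/n$, and then needs three further arguments.

1. A finite-volume Lifshitz estimate, uniform in $l$, dominates the retained terms (Section 5 and Appendix B there). It uses Thirring's inequality, large deviations, Dirichlet–Neumann bracketing, a counting argument and the Borel–Cantelli lemma.
2. Two lemmas on subsequential limits locate the discarded mass (Lemmas 4.1 and 4.2 there).
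3. Brownian exit estimates remove the boundary (Appendix A there).

**What is new** is that the tail of the series need not be shown to be small. Inequality (3) below traps it between two tails of the series for the total density. Since that density is prescribed, each of those tails is $\bar\rho$ minus a *finite* sum, so its limit is immediate.

This produces the atom and the continuous part together, and makes items 1 and 2 unnecessary. Item 3 becomes one application of dominated convergence. Part (a) uses no mixing condition and no Lifshitz estimate of any kind.

As in [1, 3], we evaluate a single term of the series by the Feynman–Kac formula and the ergodic theorem, which is Pastur's method [4]. Splitting the density into short and long cycles is also classical; see Feynman [5], Sütő [6] and Dorlas, Martin and Pulé [7]. No result of [1] is used.

## 3. Proof of (a)

Apart from elementary analysis, we use three textbook results.

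- **Feynman–Kac formula** [8]. For $0\le v\in L^1_{\rm loc}$, the operator $e^{-sh_l}$ has the kernel
$$p_s(y-x)\int w^s_{x,y}(d\xi)\,W_s(\xi)\,\mathbf 1\{\xi\subset\Lambda_l\}.$$
- **Ergodic theorem** [9, Ch. 6]. For bounded measurable $f$, we have $l^{-d}\int_{\Lambda_l}f(T_x\omega)\,dx\to\mathbb Ef$ a.s.
- **Continuity theorem** [10, XIII.1]. If the Laplace transforms of measures on $[0,\infty)$ converge to a finite limit at every $s>0$, then the measures converge vaguely to a measure with that Laplace transform.

For $s>0$ and $t\ge0$, put
$$a_l(s,t)=l^{-d}\operatorname{Tr}\big(e^{-th_l^0}e^{-sh_l}\big),\qquad a_l(s)=a_l(s,0)=\int e^{-sE}\,\nu_l(dE).$$

### Step 1. The inequality

The Feynman–Kac kernels are bounded, hence Hilbert–Schmidt. The trace of a product of two of them is therefore $\iint A(x,y)B(y,x)\,dx\,dy$.

Under $w^{s+t}_{x,x}$, the point $y=\xi(s)$ has density $p_s(y-x)p_t(x-y)/p_{s+t}(0)$. Given $y$, the two pieces of the path are independent bridges. Gluing the two kernels thus gives
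$$a_l(s,t)=p_{s+t}(0)\;l^{-d}\!\int_{\Lambda_l}\!dx\int w^{s+t}_{0,0}(d\xi)\,W_s(x+\xi)\,\mathbf 1\{x+\xi\subset\Lambda_l\}.\tag{2}$$
For $t=0$, apply the same argument to $e^{-sh_l/2}e^{-sh_l/2}$.

It follows that
$$\boxed{\,a_l(s+t)\le a_l(s,t)\le a_l(s).\,}\tag{3}$$
The left inequality comes from (2), because $v\ge0$ implies $W_{s+t}\le W_s$. The right inequality comes from the operator bound $e^{-th_l^0}\le1$.

### Step 2. The limit of one term

Fix $s$ and $t$. For a given loop $\xi$, the indicator in (2) vanishes on a fraction at most $\min(1,2d\|\xi\|_\infty/l)$ of the points $x\in\Lambda_l$. Since $0\le W_s\le1$, dominated convergence shows that deleting the indicator changes (2) by $o(1)$.

What remains is an ergodic average. Hence, almost surely,
$$a_l(s,t)\to a(s,t):=p_{s+t}(0)\,\mathbb E\!\int w^{s+t}_{0,0}(d\xi)\,W_s(\xi).\tag{4}$$

Write $a(s)=a(s,0)$. The functions $a_l(s)$ are convex and decreasing. So $a(s)$ is convex, hence continuous, and a.s. convergence at rational $s$ extends to all $s>0$. By the continuity theorem $\nu$ exists, and
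$$a(s)=\int e^{-sE}\,\nu(dE),\qquad \rho(\zeta)=\sum_{n\ge1}\zeta^na(n\beta).$$
By (4) and Jensen's inequality, $p_s(0)e^{-s\mathbb Ev(0)}\le a(s)\le p_s(0)$. Thus $\rho$ is finite on $[0,1)$ and strictly increasing, and $\nu(\{0\})=\lim_{s\to\infty}a(s)=0$.

We now show that
$$g_s\ge0\qquad\text{and}\qquad a(s,t)=\int e^{-t|k|^2/2}g_s(k)\,dk\quad\text{for all }t\ge0.\tag{5}$$

Since $0\le G_s\le p_s$, the function $g_s$ is bounded and continuous. For $f\in C_c^\infty(\mathbb R^d)$, let $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$. Plancherel's identity, stationarity and dominated convergence in the Feynman–Kac formula give
$$\int g_s|\hat f|^2\,dk=\iint\overline{f(x)}\,G_s(y-x)f(y)\,dx\,dy=\lim_{l\to\infty}\mathbb E\,(f,e^{-sh_l}f)\ge0.$$
Such $\hat f$ are dense in $L^2$, so $g_s\ge0$.

For $t>0$, conditioning on $\xi(s)=x$ in (4) gives $a(s,t)=\int p_t(x)G_s(x)\,dx$. Inserting $p_t(x)=(2\pi)^{-d}\int e^{ik\cdot x-t|k|^2/2}\,dk$ gives the identity in (5).

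Finally, (3) gives $a(s+t)\le a(s,t)\le a(s)$, so $a(s,t)\to a(s)$ as $t\downarrow0$. Monotone convergence then gives (5) at $t=0$.

From now on, fix $\omega$ in the full-measure set on which $E_1^l\to0$ and (4) holds for all $(s,t)=(n\beta,j\beta)$ with integers $n\ge1$, $j\ge0$.

### Step 3. The fugacity

For $N\ge0$, consider the density in cycles longer than $N$:
$$r_l(N):=\sum_{n>N}z_l^na_l(n\beta)=\bar\rho-\sum_{n=1}^Nz_l^na_l(n\beta).\tag{6}$$
Since $a_l(s)$ decreases in $s$, shifting the index in the first sum gives $0\le r_l(N)\le z_l^N\bar\rho$.

Because $z_l<e^{\beta E_1^l}\to1$, every limit point $\zeta$ of $(z_l)$ lies in $[0,1]$. By (6) it satisfies
$$0\le\bar\rho-\sum_{n=1}^N\zeta^na(n\beta)\le\zeta^N\bar\rho\qquad\text{for all }N.$$
So $\rho(\zeta)\le\bar\rho$, with equality unless $\zeta=1$. In either case $\rho(\zeta)=\min(\bar\rho,\rho_c)$, that is, $\zeta=z$. Hence $z_l\to z$, and (6) gives
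$$r_l(N)\to r(N):=\rho_0+\sum_{n>N}z^na(n\beta),\qquad \lim_{N\to\infty}r(N)=\rho_0.\tag{7}$$
Note also that $z^{-j}\rho_0=\rho_0$ for every $j$, because $\rho_0>0$ only when $z=1$.

### Step 4. The squeeze

Fix an integer $j\ge0$. By the series for $\gamma_l$,
$$L_l:=\int e^{-j\beta\varepsilon}\,\tilde m_l(d\varepsilon)=\sum_{n\ge1}z_l^na_l(n\beta,j\beta).$$
Applying (3) to the terms with $n>N$ gives
$$z_l^{-j}\,r_l(N+j)\;\le\;L_l-\sum_{n=1}^Nz_l^na_l(n\beta,j\beta)\;\le\;r_l(N).$$

Let $l\to\infty$ and then $N\to\infty$. By (7), both outer terms tend to $\rho_0$. So $\liminf L_l=\limsup L_l$, and by (4), (5) and Tonelli's theorem,
$$\lim_{l\to\infty}L_l=\rho_0+\sum_{n\ge1}z^na(n\beta,j\beta)=\rho_0+\int e^{-j\beta|k|^2/2}g(k)\,dk=\int e^{-j\beta\varepsilon}\,\tilde m(d\varepsilon).$$
The last equality uses $k=\sqrt{2\varepsilon}\,\theta$, for which $dk=(2\varepsilon)^{d/2-1}d\varepsilon\,\sigma(d\theta)$.

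For $m_l$, the same conclusion comes directly from (7):
$$\int e^{-j\beta E}\,m_l(dE)=z_l^{-j}r_l(j)\;\to\;\rho_0+\sum_{n\ge1}z^na\big((n+j)\beta\big)=\int e^{-j\beta E}\,m(dE).$$

By the Weierstrass theorem, polynomials in $e^{-\beta x}$ uniformly approximate every continuous function on $[0,\infty)$ that vanishes at infinity. Hence $\tilde m_l\to\tilde m$ and $m_l\to m$ vaguely. The case $j=0$ says that the total masses converge, so the convergence is weak. Since $\nu(\{0\})=0$, both limits have an atom of weight exactly $\rho_0$ at zero. ∎

## 4. Proof of (b)

It remains to move the sum defining $g$ inside the Fourier integral.

By (5), $\|g_s\|_1=a(s)$, so Fourier inversion gives $0\le G_s\le a(s)$ almost everywhere. Also $\sum_n z^na(n\beta)\le\bar\rho$. Therefore $\sum_n z^nG_{n\beta}$ converges in $L^\infty$ and $\sum_n z^ng_{n\beta}$ converges in $L^1$. This proves (1) in the sense of distributions.

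For absolute convergence, and only here, we use the extra hypotheses of [1]. As in [1, (3.11)], they supply the classical infinite-volume bound of Kirsch and Martinelli [11]: for some $c>0$ and all small $E>0$,
$$\nu([0,E])\le e^{-cE^{-d/2}}.$$
For $s\ge1$ we have $a(s)\le\nu([0,s^{-1/2}])+e^{-(s-1)/\sqrt s}\,a(1)$. So $a(s)$ decays faster than every power of $s$.

Since $G_s\le\min(a(s),p_s)\le\sqrt{a(s)\,p_s}$ almost everywhere,
$$\|G_s\|_1\le(8\pi s)^{d/4}\sqrt{a(s)}.$$
Thus $\sum_n\|G_{n\beta}\|_1<\infty$, and Fubini's theorem gives (1) for every $k$. ∎

## 5. The two variants in [1]

The same argument gives the two other versions of the theorem stated in [1].

**Luttinger–Sy model** ([1, Theorem 6.1]). Here $d=1$, and $h_l$ has Dirichlet conditions at the points of a Poisson process of intensity $\lambda$. The process has arbitrarily long gaps, so $E_1^l\to0$ a.s.

The Feynman–Kac weight $W_s(\xi)$ is now the indicator that $\xi([0,s])$ contains no Poisson point. It decreases in $s$, and
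$$\mathbb E\,W_s(\xi)=\exp\Big(-\lambda\big(\max_{[0,s]}\xi-\min_{[0,s]}\xi\big)\Big)>0.$$
This positivity replaces the use of Jensen's inequality. Steps 1–4 are otherwise unchanged.

**Scaled potentials** ([1, Theorem 7.1]). Here the potential is $U(x/l)$, with $U\ge0$ continuous on $\overline{\Lambda}_1$, and $E_1^l\to0$ is assumed. Substituting $x=ly$ in (2) and using dominated convergence gives
$$a_l(s,t)\to p_{s+t}(0)\int_{\Lambda_1}e^{-sU(y)}\,dy.$$
So (5) holds with $g_s(k)=(2\pi)^{-d}\int_{\Lambda_1}e^{-s(|k|^2/2+U(y))}\,dy$. Steps 3 and 4 then give part (a) with
$$g(k)=(2\pi)^{-d}\int_{\Lambda_1}\frac{dy}{e^{\beta(|k|^2/2+U(y)-\mu_\infty)}-1}.$$
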